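\documentclass{amsart}
\usepackage{enumerate,amssymb}

\newcommand{\calb}{\mathcal B}
\newcommand{\calm}{\mathcal M}
\newcommand{\calo}{\mathcal O}
\newcommand{\calr}{\mathcal R}
\newcommand{\cals}{\mathcal S}
\newcommand{\cech}{\mathcal C^{\bullet}}
\newcommand{\bbbh}{\mathbb H}
\newcommand{\bbbl}{\mathbb L}
\newcommand{\bbbq}{\mathbb Q}
\newcommand{\bbbs}{\mathbb S}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{sit}[defn]{}

\begin{document}
\title[Linearizing the Atiyah--Chern character]{The decomposition of the
Hochschild complex via linearization of the Atiyah--Chern character}
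\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz and Flenner proved that, for a morphism $X\to Y$ of complex spaces or
of schemes in characteristic zero, the universal Atiyah--Chern character is an
isomorphism of algebras $\bbbh_{X/Y}\to\bbbs(\bbbl_{X/Y}[1])$ in $D(X)$. We give
a short proof of their theorem.

The character is a homomorphism between DG algebras that are free on generators
of negative degree, so it suffices to examine its linear part. That part is the
connecting map of a short exact sequence with acyclic middle term. The argument
takes place at a single stalk and works for every resolution and every
connection.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Let $f:X\to Y$ be a morphism of complex spaces, or of schemes over a field of
characteristic zero. Attached to $f$ are the cotangent complex $\bbbl_{X/Y}$ and
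the Hochschild complex $\bbbh_{X/Y}$; see \cite{BF1,BF2}. The decomposition
theorem of Buchweitz and Flenner \cite[Theorem 3.1.3]{BF3} says that the
exponential of the universal Atiyah class gives a canonical isomorphism
$$
\Phi_{X/Y}:\bbbh_{X/Y}\xrightarrow{\ \cong\ }
\bbbs(\bbbl_{X/Y}[1])=\bigoplus_{p\ge0}\Lambda^p\bbbl_{X/Y}[p]
$$
of commutative algebras in $D(X)$. No smoothness or flatness is assumed. The
affine decomposition goes back to Hochschild, Kostant and Rosenberg \cite{HKR} in
the smooth case and to Quillen \cite{Qu2} in general.

The purpose of this paper is to prove the theorem, in the same generality and for
the same map, by an inverse function argument.

Here is the argument in the affine case. Let $R$ be a free DG resolution of an
algebra $A$ over a $\bbbq$-algebra $\Lambda$. Put $S=R\otimes_\Lambda R$, and let
$B$ be a free resolution of $R$ over $S$. The Hochschild complex is
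$C=B\otimes_SR$. Each of $S$, $B$, $C$ is augmented over $R$, and we write $Q(-)$
for the augmentation ideal modulo its square. Thus $Q(S)=\Omega^1_{R/\Lambda}$ is
the cotangent complex, and the Atiyah--Chern character is an algebra homomorphism
$\Phi:C\to\bbbs_R(Q(S)[1])$. Three observations finish the proof.
\begin{enumerate}[\quad\rm (1)]
\item The linear part $Q(C)\to Q(S)[1]$ of $\Phi$ is the connecting map of the
exact sequence $0\to Q(S)\to Q(B)\to Q(C)\to0$.
\item The complex $Q(B)$ is acyclic, since $B$ is a free resolution of $R$ over
$R$ itself.
\item A homomorphism between augmented DG algebras that are free on generators of
negative degree is a quasiisomorphism if its linear part is.
\end{enumerate}
Globalizing takes no further work: $\Phi$ is a morphism of sheaves on a
resolvent, and the three steps apply to its stalks.

The proof in \cite{BF3} constructs one particular resolution $B$ by a recursion
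involving the inverse of an Euler derivation, computes the Atiyah class on its
generators, and concludes by a second induction. Schuhmacher \cite{Sch} obtains a
decomposition by extending the cyclic bar complex and the theorem of \cite{HKR} to
simplicial graded objects in ``good pairs of categories''. For separated schemes,
To\"en and Vezzosi \cite{TV} derive a multiplicative decomposition from an
equivalence of homotopy theories. Ben-Zvi and Nadler \cite[Proposition 4.4]{BN}
derive one, for quasicompact schemes with affine diagonal, from the affinization
of the circle. Their argument is brief once derived stacks are available. To
reach the theorem above from it one still needs an analytic version of that
framework, for which see \cite{KKM}, and an identification of the resulting map
with the Atiyah--Chern character. Comparisons of this kind are a separate
problem; see \cite{Ro}, and \cite[Proposition 4.4]{Ca} for smooth varieties. The
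present proof treats the algebraic and analytic cases together and works with the
character from the start. It needs no special resolution, no bar complex and no
homotopical machinery, and it does not use the theorem of \cite{HKR}.

The individual ingredients are not new. The map $\Phi$ is that of \cite{BF3}, and
(1) is a variant of the description of the Atiyah class through the
Zariski--Jacobi sequence in \cite[1.2.4]{BF3}. Statement (2) is the vanishing of
the cotangent complex of an identity map, which we prove by the retract argument
of \cite{Qu1}. Statement (3) is familiar from rational homotopy theory
\cite[\S14]{FHT}, and it is proved with the filtration that underlies Quillen's
fundamental spectral sequence \cite{Qu2}. The view of the decomposition as the
exponential map of a group of loops comes from \cite{Ka,Ma,BN}. Our contribution
is the observation that (1)--(3) already suffice. From the literature we take only
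the foundations needed to state the theorem: resolvents, the \v Cech functor, and
the fact that $\bbbh_{X/Y}$ and $\bbbl_{X/Y}$ are well defined. No result of
\cite{BF3} is used.

Section 1 defines the character of an augmented algebra. Section 2 proves
(1)--(3). Section 3 deduces the global theorem and checks that the isomorphism is
canonical. It ends with the refinement \cite[Theorem 2.1.3]{BF3}, that $\Phi$ is
even bijective for a suitable resolution; the main proof does not depend on this.

\section{Free Augmented Algebras and the Atiyah--Chern Character}

\subsection{Free augmented algebras}

\begin{sit}\label{conv}
DG algebras are graded commutative, contain $\bbbq$, and live in degrees $\le0$.
Differentials have degree $+1$ and are written $\partial$. Commutators are graded.
The shift $T:M\to M[1]$ has degree $-1$ and satisfies $\partial T=-T\partial$. For
a family $z$ of homogeneous variables, $R[z]$ is the free graded commutative
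$R$-algebra on $z$.

If a DG $R$-module $M$ is free as a graded module, on generators of degree $\le0$,
then $M\otimes_R-$ preserves quasiisomorphisms. Indeed, filtering $M$ by the
degree of its generators gives quotients that are direct sums of shifts of $R$.

For an augmented DG $R$-algebra $A\to R$ we denote the augmentation ideal by $A_+$
and put
$$
Q(A):=A_+/A_+^2\,.
$$
This is a DG $R$-module. The \emph{linear part} of a morphism $\varphi$ of
augmented DG $R$-algebras is the induced map $Q(\varphi)$.
\end{sit}

\begin{sit}\label{free}
We call an augmented DG $R$-algebra $\mu:S\to R$ \emph{free} if, as a graded
algebra,
$$
S=S_0[y]\,,\qquad S_0=R\otimes_{R^0}S^0\,,
$$
where the variables $y$ have negative degree, and $S^0$ is a polynomial ring
$R^0[x]$, a localization of such a ring, or, in the analytic case, a ring
$R^0\{x\}$ of convergent power series. After translating the variables we may
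assume $\mu(x)=\mu(y)=0$. Only two properties of these algebras will be used.
\begin{enumerate}[\quad\rm (a)]
\item For the Koszul algebra $K=S_0[t]$ with $\partial t_i=x_i$, the augmentation
$K\to R$ is a quasiisomorphism. Indeed, the Koszul complex of $x$ over $S^0$ is an
$R^0$-flat resolution of $R^0$, and $K$ is its tensor product with $R$.
\item The module $\Omega^1_{S/R}$ of differentials (analytic ones, in the analytic
case) is free on the $dx$ and $dy$. Hence $s\mapsto1\otimes ds$ identifies $Q(S)$
with $R\otimes_S\Omega^1_{S/R}$, and this $R$-module is free on the $x$ and $y$.
\end{enumerate}
\end{sit}

\begin{sit}\label{res}
A \emph{resolution} of $R$ over $S$ is a DG $S$-algebra $B=S[z]$, with variables
$z$ of negative degree, together with a quasiisomorphism of $S$-algebras
$\nu:B\to R$. Again we may assume $\nu(z)=0$. The augmented DG $R$-algebra
$$
C:=B\otimes_SR=R[z]
$$
represents the derived tensor product of $R$ with itself over $S$.
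\end{sit}

\subsection{The Atiyah--Chern character}

\begin{sit}\label{atiyah}
A \emph{connection} on $B$ is an $R$-linear derivation of degree $-1$,
$$
\nabla:B\lto B\otimes_S\Omega^1_{S/R}[1]\,,\qquad\text{with }
\nabla s=1\otimes Tds\ \text{ for }s\in S\,.
$$
One obtains a connection by prescribing $\nabla z=0$, for instance. The
\emph{universal Atiyah class} is represented by\footnote{In \cite{BF3} a
connection is a map $\nabla_0$ of degree $0$, and the Atiyah class is
$[\partial,\nabla_0]$. Here $\nabla=T\nabla_0$, and
$T[\partial,\nabla_0]=-[\partial,\nabla]$, so the two definitions agree.}
$$
\At:=-[\partial,\nabla]=-(\partial\nabla+\nabla\partial)\,.
$$
This is a derivation of degree $0$ that commutes with $\partial$ and vanishes on
$S$. With $\Omega:=\bbbs_S(\Omega^1_{S/R}[1])$, it therefore extends to an
$\Omega$-linear derivation of $B\otimes_S\Omega$, again written $\At$, that
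commutes with $\partial$.

Call $B\otimes_S\bbbs^n(\Omega^1_{S/R}[1])$ the part of \emph{weight} $n$. It lives
in degrees $\le-n$. As $\At$ preserves degrees and raises weights by one, the
series $\exp(-\At)$ is finite in each degree. By the Leibniz formula it is a
homomorphism of DG algebras. The composite
$$
B\xrightarrow{\ \exp(-\At)\ }B\otimes_S\Omega\xrightarrow{\ \nu\otimes1\ }
R\otimes_S\Omega=\bbbs_R(Q(S)[1])
$$
is a homomorphism of $S$-algebras that kills $S_+$, so it factors through $C$.
\end{sit}

\begin{defn}\label{character}
The resulting morphism of augmented DG $R$-algebras
$$
\Phi:C\lto\bbbs_R(Q(S)[1])\,,\qquad
\Phi(b\otimes1)=\sum_{n\ge0}\frac1{n!}\,(\nu\otimes1)(-\At)^n(b)\,,
$$
is called the \emph{Atiyah--Chern character}.
\end{defn}

This is the map $\Phi_{\calb_*}$ of \cite[2.1.1]{BF3}. Its construction needs only
the connection, so it applies equally to sheaves of algebras and commutes with
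taking stalks.

\section{The Decomposition Theorem for Augmented Algebras}

\subsection{Statement of the result}

\begin{theorem}\label{local}
Let $S$ be a free augmented DG $R$-algebra. For every resolution $B$ of $R$ over
$S$ and every connection on $B$, the Atiyah--Chern character
$$
\Phi:B\otimes_SR\lto\bbbs_R(R\otimes_S\Omega^1_{S/R}[1])
$$
is a quasiisomorphism of DG $R$-algebras.
\end{theorem}

Applied to stalks, this gives \cite[Theorem 2.1.2]{BF3}. The proof rests on two
lemmas, neither of which involves the Atiyah class.

\subsection{Two lemmas on linear parts}

\begin{lem}\label{inverse}
Let $\varphi:A\to A'$ be a morphism of augmented DG $R$-algebras, each of the form
$R[z]$ with variables of negative degree. If $Q(\varphi)$ is a quasiisomorphism,
then so is $\varphi$. If $Q(\varphi)$ is bijective, then so is $\varphi$.
\end{lem}

\begin{proof}
Filter both algebras by the powers of their augmentation ideals. As $A_+^p$ and
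$(A'_+)^p$ live in degrees $\le-p$, the filtrations are finite in each degree. By
the five lemma it thus suffices to treat the maps induced on the successive
quotients. Multiplication identifies $A_+^p/A_+^{p+1}$ with $\bbbs^p_R(Q(A))$, and
likewise for $A'$, so these maps are the $\bbbs^p(Q(\varphi))$. This settles the
second claim. For the first, $Q(\varphi)^{\otimes p}$ is a quasiisomorphism by
\ref{conv}, and in characteristic zero $\bbbs^p(Q(\varphi))$ is a direct summand of
it.
\end{proof}

\begin{lem}\label{acyclic}
If $B$ is a resolution of $R$ over a free augmented algebra $S$, then $Q(B)$ is
acyclic.
\end{lem}

\begin{proof}
We have $B=R\oplus B_+$ with $B_+$ acyclic. Regard $B_+$ as a complex of
$\bbbq$-vector spaces and form, with $K$ as in \ref{free}(a), the augmented DG
$R$-algebra
$$
P:=K\otimes_\bbbq\bbbs_\bbbq(B_+)\,.
$$
The tensor powers $B_+^{\otimes p}$ over $\bbbq$ are acyclic for $p>0$, hence so are
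the symmetric powers, and $P\to R$ is a quasiisomorphism. The complex
$Q(P)=Q(K)\oplus(R\otimes_\bbbq B_+)$ is acyclic, since $Q(K)$ has the basis $t_i$,
$\partial t_i$. It thus suffices to show that $B$ is a retract of $P$ as an
augmented DG algebra.

Each $x_i$ is a cycle in $B_+$, so it is the boundary of an element of $B_+$. Send
$t_i$ to that element, and map $B_+$ to $B$ by the inclusion. This defines a
morphism of DG $S_0$-algebras $\pi:P\to B$ that respects the augmentations. It is
therefore a quasiisomorphism, and it is visibly surjective.

We define a section $\sigma$ of $\pi$ over $S_0$ on the variables $v$ of
$B=S_0[y,z]$, in order of decreasing degree. The element $\partial v$ involves only
earlier variables, so $\sigma(\partial v)$ is already defined. Choose $a\in P$ with
$\pi(a)=v$. Then $\sigma(\partial v)-\partial a$ is a cycle in the acyclic complex
$\ker\pi$, so it equals $\partial a'$ for some $a'\in\ker\pi$. Put
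$\sigma(v)=a+a'$. The resulting section respects the augmentations because $\pi$
does.
\end{proof}

\subsection{Proof of the decomposition theorem}

\begin{proof}[Proof of Theorem \ref{local}]
The source of $\Phi$ is $R[z]$ and its target is $R[Tx,Ty]$. All these variables
have negative degree. By Lemma \ref{inverse} we need only show that
$Q(\Phi):Q(C)\to Q(S)[1]$ is a quasiisomorphism.

The sequence of DG $R$-modules
\begin{equation}\label{conormal}
0\lto Q(S)\lto Q(B)\lto Q(C)\lto0
\end{equation}
is exact, its terms being free on $(x,y)$, on $(x,y,z)$ and on $z$, respectively.
The derivation $(\nu\otimes1)\nabla:B\to Q(S)[1]$ kills $B_+^2$. It thus induces a
map $\rho:Q(B)\to Q(S)[1]$, whose restriction to $Q(S)$ is $T$. The term $n=1$ in
Definition \ref{character} shows that, for $b\in Q(B)$ with image $\bar b\in Q(C)$,
\begin{equation}\label{linear}
Q(\Phi)(\bar b)=\partial\rho(b)+\rho(\partial b)\,.
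\end{equation}
If $\bar b$ is a cycle, then $\partial b$ lies in $Q(S)$, and the right-hand side is
$T\partial b$ up to a boundary. So $Q(\Phi)$ induces the connecting homomorphism
$H^n(Q(C))\to H^{n+1}(Q(S))$ of \eqref{conormal}. This is bijective because $Q(B)$
is acyclic, by Lemma \ref{acyclic}.
\end{proof}

\begin{rem}
The terms with $n\ge2$ in Definition \ref{character} were never computed. Their only
role is to make $\Phi$ a homomorphism of algebras.
\end{rem}

\section{Decomposition of the Hochschild Complex}

Let $f:X\to Y$ be a morphism of complex spaces. For schemes over a field of
characteristic zero, read affine schemes for Stein compact sets and localized
polynomial rings for rings of convergent power series. The arguments are the same,
and Section 2 places no restriction on the number of variables.

\subsection{The global theorem}

\begin{sit}\label{resolvent}
We recall the definitions from \cite[\S1]{BF2}. Every $f$ admits a \emph{free
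extended resolvent} $(X_*,W_*,\calr_*,\calb_*)$, which consists of the following
data.
\begin{enumerate}[\quad\rm (1)]
\item The system $X_*=(X_\alpha)$ of nonempty finite intersections of a locally
finite covering of $X$ by Stein compact sets. It is embedded over $Y$ in a system
$W_*$ of Stein compact subsets of spaces $\mathbb C^{n_\alpha}\times Y$.
\item A free DG $\calo_{W_*}$-algebra $\calr_*$ with a quasiisomorphism
$\calr_*\to\calo_{X_*}$.
\item A free DG algebra resolution $\calb_*\to\calr_*$ over the analytic tensor
product $\cals_*=\calr_*\tilde\otimes_{\calo_Y}\calr_*$.
\end{enumerate}
Here an algebra is free if it arises by adjoining variables of negative degree, each
of which is attached to a simplex $\alpha$, occurs on all simplices
$\beta\supseteq\alpha$, and is preserved by the transition maps. We restrict $\cals_*$
and $\calb_*$ topologically to the diagonal. The left factor and the multiplication
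make $\cals_*$ an augmented $\calr_*$-algebra, and $Q(\cals_*)=\Omega^1_{\calr_*/Y}$
via $1\otimes a-a\otimes1\mapsto da$. One sets
$$
\bbbh_{X_*/Y}=\calb_*\otimes_{\cals_*}\calo_{X_*}\,,\qquad
\bbbl_{X_*/Y}=\Omega^1_{\calr_*/Y}\otimes_{\calr_*}\calo_{X_*}\,.
$$
The \v Cech functor $\cech$ from complexes on $X_*$ to complexes on $X$ preserves
quasiisomorphisms, and it functorially turns flat DG $\calo_{X_*}$-algebras into
commutative algebras in $D(X)$; see \cite[\S\S1.2, 1.4]{BF2}. The Hochschild complex
and the derived symmetric algebra are
$$
\bbbh_{X/Y}=\cech(\bbbh_{X_*/Y})\,,\qquad
\bbbs(\bbbl_{X/Y}[1])=\cech\bigl(\bbbs(\bbbl_{X_*/Y}[1])\bigr)\,.
$$

Choose a connection on $\calb_*$. For instance, the derivation that extends $Td$ and
kills the variables is compatible with the transition maps, so it will do. Definition
\ref{character} then yields a morphism
$\Phi:\calb_*\otimes_{\cals_*}\calr_*\to\bbbs(\Omega^1_{\calr_*/Y}[1])$, and we put
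$$
\Phi_{X/Y}:=\cech(\Phi\otimes_{\calr_*}\calo_{X_*})\,.
$$
\end{sit}

\begin{theorem}[Buchweitz--Flenner]\label{global}
For every morphism $X\to Y$ of complex spaces, or of schemes over a field of
characteristic zero, the Atiyah--Chern character
$$
\Phi_{X/Y}:\bbbh_{X/Y}\lto\bbbs(\bbbl_{X/Y}[1])
$$
is an isomorphism of commutative $\calo_X$-algebras in $D(X)$. It is independent of
all choices and is functorial in the morphism $X\to Y$.
\end{theorem}

\begin{proof}
Let $R$, $S$, $B$ be the stalks of $\calr_\alpha$, $\cals_\alpha$, $\calb_\alpha$ at a
point $w\in X_\alpha$. Then $R=\calo_{Y,f(w)}\{u\}[v]$, with coordinates $u$ and
variables $v$ of negative degree. Hence $S$ is free in the sense of \ref{free}, on
$$
x_i=1\otimes u_i-u_i\otimes1\,,\qquad y_j=1\otimes v_j-v_j\otimes1\,,
$$
and $B$ is a resolution of $R$ over $S$. By Theorem \ref{local} the stalk of $\Phi$ is
a quasiisomorphism. Its source and target are free over $R$, so by \ref{conv} their
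cohomology is unchanged under base change along the quasiisomorphism
$R\to\calo_{X,w}$. Thus $\Phi\otimes_{\calr_*}\calo_{X_*}$ is a quasiisomorphism of DG
algebras, and applying $\cech$ gives the first assertion. The second is verified in
\ref{canonical} below.
\end{proof}

Since $\bbbs^p(\bbbl_{X/Y}[1])=\Lambda^p\bbbl_{X/Y}[p]$, applying $\Ext$ and $\Tor$
gives the decomposition of Hochschild cohomology and homology.

\begin{cor}
For $\calm\in D(X)$ there are natural isomorphisms
\begin{align*}
\HH^n_{X/Y}(\calm)&\cong\prod_{p+q=n}\Ext^q_X(\Lambda^p\bbbl_{X/Y},\calm)\,,\\
\HH_n^{X/Y}(\calm)&\cong
\Tor_n^X\Bigl(\bigoplus_{p\ge0}\Lambda^p\bbbl_{X/Y}[p],\calm\Bigr)\,.
\end{align*}
For $\calm=\calo_X$ the second one is multiplicative.\qed
\end{cor}

In this form no boundedness is required. If $\calm$ is bounded and $X$ is a complex
space of finite dimension, for example, only finitely many $p$ contribute for each $n$.
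The right-hand sides are then the direct sums over $p+q=n$ of the groups
$\Ext^q_X(\Lambda^p\bbbl_{X/Y},\calm)$ and $\Tor_q^X(\Lambda^p\bbbl_{X/Y},\calm)$,
respectively.

\subsection{Independence of choices}

The following homotopy is the usual one for powers of Atiyah classes; compare
\cite[\S3]{BF1}. It applies to sheaves as well as to algebras, and it does not use
freeness.

\begin{lem}\label{natural}
Let $g:(R',S',B')\to(R,S,B)$ be a triple of DG algebra morphisms compatible with the
structure maps and augmentations. For any connections $\nabla'$ on $B'$ and $\nabla$ on
$B$, the maps $\Phi g$ and $g\Phi'$ are $R'$-linearly homotopic.
\end{lem}

\begin{proof}
We write $g$ for all induced maps. The difference $h=g\nabla'-\nabla g$ is a derivation
along $g$ that vanishes on $S'$. It thus extends to an $\Omega'$-linear map
$B'\otimes_{S'}\Omega'\to B\otimes_S\Omega$, and ${\At}\,g-g\,{\At'}=[\partial,h]$.
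Hence
$$
{\At}^n g-g\,({\At'})^n=[\partial,h_n]\,,\qquad
h_n=\sum_{i+j=n-1}{\At}^i\,h\,({\At'})^j\,.
$$
As $h_n$ raises weights by $n$, the sum $\sum_n(-1)^nh_n/n!$ is finite in each degree.
Restrict it to $B'$ and compose with $\nu\otimes1$. The result is $S'$-linear, so it
factors through $B'\otimes_{S'}R'$, where it is the required homotopy.
\end{proof}

\begin{sit}\label{canonical}
Taking for $g$ the identity shows that $\Phi_{X/Y}$ does not depend on the connection.
The complexes attached to different extended resolvents are identified by composing
maps induced by morphisms of extended resolvents and inverses of such maps. The
functorial maps attached to a commutative square of spaces are obtained in the same
way; see \cite[\S2]{BF2}. It remains to see that these induced maps commute with
$\Phi$.

This is Lemma \ref{natural}, except that the algebras $\calb_*$ occurring in those
comparisons are only locally free and need not carry a connection. We use the fact that
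every morphism of DG algebras on a system of Stein compact sets factors as a free
extension followed by a quasiisomorphism \cite[Proposition 1.1.2(1)]{BF2}. Connections
pass to tensor products and base changes by the Leibniz rule. They pass to free
extensions by killing the new variables.

Call a quasiisomorphism $\tilde\calb_*\to\calb_*$ a \emph{cover} if $\tilde\calb_*$ is a
locally free $\cals_*$-algebra with a connection. Factoring $\cals_*\to\calb_*$ gives a
cover, and any cover defines $\Phi$ in the derived category. Two covers map to a common
third one, obtained by factoring the map from their tensor product to $\calb_*$. By Lemma
\ref{natural} they define the same $\Phi$. Finally, given a morphism $\calb'_*\to\calb_*$
of extended resolvents and a cover $\tilde\calb'_*$ of its source, factor
$\tilde\calb'_*\otimes_{\cals'_*}\cals_*\to\calb_*$. This gives a cover of $\calb_*$ that
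receives a map from $\tilde\calb'_*$, and Lemma \ref{natural} applies again. The proof of
Theorem \ref{global} is complete.
\end{sit}

\subsection{A resolution for which the character is bijective}

We finish by recovering \cite[Theorem 2.1.3]{BF3}. In view of \eqref{linear}, it is
enough to take the usual acyclic closure, built by adjoining variables as in \cite{Ta}
and \cite[\S14]{FHT}. The resolution used in \cite{BF3} is an explicit instance of it.

\begin{theorem}
Let $\cals_*$ be an augmented DG $\calr_*$-algebra on a system of Stein compact sets $W_*$
that is the analytic symmetric algebra of a graded free module, as is the case in
\ref{resolvent}. Then there are a free resolution $\calb_*$ of $\calr_*$ over $\cals_*$
and a connection on it for which $\Phi$ is an isomorphism of DG algebras.
\end{theorem}

\begin{proof}
Translate the free generators $e$ of $\cals_*$ so that $\mu(e)=0$. For $k\ge0$ let
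$\cals(k)$ be the DG subalgebra generated by $\calr_*$, $\cals^0_*$ and the $e$ of degree
$\ge-k$. We construct resolutions $\calb(k)$ of $\calr_*$ over $\cals(k)$ that have one
variable $z_e$ for each such $e$, attached to the same simplex as $e$, with
$$
\nu(z_e)=0\,,\qquad\partial z_e=e-b_e\,.
$$
For $e$ of degree $0$ take $b_e=0$, so that $\calb(0)$ is the Koszul algebra of
\ref{free}(a). If $e$ has degree $-k<0$ and is attached to $\alpha$, then $\partial e$ is a
cycle in the acyclic ideal $\calb(k-1)_+$. By Cartan's Theorem B it equals $\partial b_e$
for a section $b_e$ of that ideal over $W_\alpha$. On each simplex, $\calb(k)$ arises from
$\calb(k-1)$ by freely adjoining the pairs $z_e,\partial z_e$, that is, by tensoring with
the symmetric algebra of an acyclic complex of $\bbbq$-vector spaces. So it is again a
resolution.

Let $\calb_*$ be the union of the $\calb(k)$, with the connection given by $\nabla z_e=0$.
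By \eqref{linear},
$$
Q(\Phi)(z_e)=\rho(e-b_e)=Te-\rho(b_e)\,,
$$
and $\rho(b_e)$ is a linear combination of the $Te'$ with $e'$ of higher degree than $e$.
Thus $Q(\Phi)$ is unitriangular, hence bijective. Lemma \ref{inverse}, applied to stalks,
shows that $\Phi$ is bijective.
\end{proof}

\begin{thebibliography}{KKM}

\bibitem[BN]{BN} D.~Ben-Zvi and D.~Nadler, \emph{Loop spaces and connections},
J. Topol. \textbf{5} (2012), 377--430; arXiv:1002.3636.

\bibitem[BF1]{BF1} R.-O.~Buchweitz and H.~Flenner, \emph{A semiregularity map for
modules and applications to deformations}, Compositio Math. \textbf{137} (2003),
135--210; arXiv:math/9912245.

\bibitem[BF2]{BF2} R.-O.~Buchweitz and H.~Flenner, \emph{Global Hochschild
(co-)homology of singular spaces}, Adv. Math. \textbf{217} (2008), 205--242.
Numbering follows arXiv:math/0606593.

\bibitem[BF3]{BF3} R.-O.~Buchweitz and H.~Flenner, \emph{The global decomposition
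theorem for Hochschild (co-)homology of singular spaces via the Atiyah--Chern
character}, Adv. Math. \textbf{217} (2008), 243--281. Numbering follows
arXiv:math/0606730.

\bibitem[Ca]{Ca} A.~C\u ald\u araru, \emph{The Mukai pairing, II: the
Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005), 34--66;
arXiv:math/0308080.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy
theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem[HKR]{HKR} G.~Hochschild, B.~Kostant and A.~Rosenberg, \emph{Differential forms
on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes},
Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[KKM]{KKM} J.~Kelly, K.~Kremnizer and D.~Mukherjee, \emph{Analytic
Hochschild--Kostant--Rosenberg theorem}, arXiv:2111.03502.

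\bibitem[Ma]{Ma} N.~Markarian, \emph{The Atiyah class, Hochschild cohomology and the
Riemann--Roch theorem}, J. London Math. Soc. \textbf{79} (2009), 129--143.

\bibitem[Qu1]{Qu1} D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43,
Springer, 1967.

\bibitem[Qu2]{Qu2} D.~Quillen, \emph{On the (co-)homology of commutative rings},
Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem[Ro]{Ro} M.~Robalo, \emph{Choices of HKR isomorphisms}, arXiv:2310.05859.

\bibitem[Sch]{Sch} F.~Schuhmacher, \emph{Hochschild cohomology of complex spaces and
Noetherian schemes}, Homology Homotopy Appl. \textbf{6} (2004), 299--340;
arXiv:math/0303029.

\bibitem[Ta]{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Alg\`ebres simpliciales
$S^1$-\'equivariantes, th\'eorie de de Rham et th\'eor\`emes HKR multiplicatifs},
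Compositio Math. \textbf{147} (2011), 1979--2000; arXiv:0904.3256.

\end{thebibliography}
\end{document}
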